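\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper, textwidth=14cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[cmtip,all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nCat}{n\mathsf{Cat}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mP}{\mathcal P}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mU}{\mathcal U}
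\newcommand{\ov}{\overline}
\DeclareMathOperator*{\colim}{colim}

\title{A local-global principle for descent of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local-global principle for the descent of parametrized $(\infty,n)$-categories, where $1\le n\le\infty$. Given any diagram over an $(\infty,n)$-category $X$, the $(\infty,n)$-categories over $X$ form a subcategory of the descent data if and only if a homological obstruction vanishes on all pasting diagrams in $X$. In this case a descent datum is effective as soon as it is effective over all cells and whiskered cells of $X$. We deduce necessary and sufficient criteria for universal colimits, van Kampen colimits, universal localizations and effective descent. We also show that Joyal's category $\Theta_n$ is, up to retracts, the smallest dense subcategory of the $\infty$-category of $(\infty,n)$-categories.
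\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In algebraic geometry one recognizes the covers of the $v$-topology by lifting maps from spectra of valuation rings \cite{Rydh}, \cite{BS}. A gluing problem over an arbitrary base is thereby controlled by a small supply of very simple bases. This article establishes such a principle in higher category theory, for arbitrary functors and arbitrary decompositions of the base.

Fix $1\le n\le\infty$ and write $\nCat$ for the $\infty$-category of small $(\infty,n)$-categories. A small diagram $(X_i)$ in $\nCat_{/X}$ determines by base change a functor
$$R:\nCat_{/X}\longrightarrow \lim_i\, \nCat_{/X_i}.$$
The objects of the target are the \emph{descent data} of the diagram. We say that a descent datum, or a morphism between two of them, \emph{descends} if it lies in the image of $R$. One calls $X$ a \emph{universal colimit} of the diagram if $R$ is fully faithful, and a \emph{van Kampen colimit} if $R$ is an equivalence.

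In an $\infty$-topos all colimits are van Kampen \cite[Theorem 6.1.3.9]{HTT}. Cocartesian fibrations also glue along all colimits, because the Grothendieck construction turns them into functors to a fixed target \cite{HTT}, \cite{Nuiten}, \cite{GH}. For arbitrary functors this fails at once: the decomposition $[2]=[1]\amalg_{[0]}[1]$ does not survive base change to the long edge. Giraud's theory of exponential fibrations \cite{Giraud}, \cite{AF} describes the functors along which \emph{all} colimits pull back. We ask which colimits pull back along \emph{all} functors, and along which colimits all functors glue.

Our point of departure is the work of Heine \cite{Heine}, who deduces from a local-global principle that $\infty$-categories over $X$ correspond to lax normal functors to a double $\infty$-category of correspondences. Blom \cite{Blom} proves this by another method. Such a lax functor assigns $\infty$-categories to objects, correspondences to morphisms and maps of correspondences to composable pairs. Everything it assigns to higher simplices is a homotopy. Path spaces have abelian fundamental groups, so one may hope that above dimension two descent is a matter of homology. We show that this is true, and that it remains true for every $n$.

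The role of the simplices is taken by the objects of Joyal's category $\Theta_n$ \cite{Joyal}, which we call \emph{shapes}. Among them are the globes $C_k$ and the \emph{whiskerings} $C_a\amalg_{C_j}C_b$ with $\min(a,b)=j+1$. We call globes and whiskerings \emph{basic}. For finite $n$ there are finitely many basic shapes, and for $n=1$ they are $[0],[1],[2]$. We write $|X|$ for the classifying space of $X$, and call a space acyclic if it has the integral homology of a point.

\begin{theorem}\label{A}(Theorem \ref{main})
For every small diagram $(X_i)$ in $\nCat_{/X}$ the following are equivalent.
\begin{enumerate}
\item The functor $R$ is faithful.
\item The functor $R$ is the inclusion of a subcategory.
\item For every shape $\theta$ and functor $\theta\to X$ the space $\colim_i|X_i\times_X\theta|$ is acyclic.
\end{enumerate}
If they hold, a descent datum descends if and only if its base change to every basic shape descends, and a morphism of descent data descends if and only if its base change to every globe descends.
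\end{theorem}

So a colimit is universal precisely if it satisfies (3) and is preserved by base change to globes. It is van Kampen precisely if it satisfies (3) and is van Kampen over the basic shapes (Corollary \ref{vk}). For a general diagram the conditions over the basic shapes remain to be checked. For diagrams of conservative functors, which include all diagrams of subcategories, we determine them explicitly.

\begin{theorem}\label{B}(Theorem \ref{cons})
Suppose that all $X_i\to X$ are conservative. For a functor $\sigma:\theta\to X$ from a shape put $\Gamma(\sigma)=\colim_i\Map_X(\theta,X_i)$.
\begin{enumerate}
\item $X$ is a universal colimit of the diagram if and only if $\Gamma(\sigma)$ is contractible for globes and acyclic for all other shapes.
\item $X$ is a van Kampen colimit of the diagram if and only if $\Gamma(\sigma)$ is contractible for basic shapes and acyclic for all other shapes.
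\end{enumerate}
\end{theorem}

It follows from descent in presheaves that the colimits preserved by the $\Theta_n$-nerve are van Kampen. Theorem \ref{B} shows that there are others, and that no basic shape can be removed from its conditions (Example \ref{sharp}).

Applied to \v Cech diagrams, Theorem \ref{A} gives a valuative criterion for covers.

\begin{theorem}\label{C}(Theorem \ref{cover})
A family of functors $\{X_a\to X\}$ satisfies effective descent if and only if every functor from a shape to $X$ lifts to some $X_a$.
\end{theorem}

Descent along functors of ordinary categories goes back to \cite{Giraud}. There it suffices to lift composable triples \cite{JST}, whereas in Theorem \ref{C} no finite set of shapes suffices. We arrive at the following dictionary:
$$\begin{tabular}{l|l}
\hline
schemes & $(\infty,n)$-categories\\ \hline
spectra of valuation rings & shapes\\ \hline
$v$-covers & families satisfying effective descent\\ \hline
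\end{tabular}$$
In particular $\Theta_n$, which is defined by a combinatorial recipe, can be read off from $\nCat$: it consists of the objects all of whose covers split. The same argument shows that no presentation of $\nCat$ avoids it.

\begin{theorem}\label{D}(Theorem \ref{dense})
If $F:\mA\to\nCat$ is a dense functor from a small $\infty$-category, then every shape is a retract of a value of $F$. A small full subcategory of $\nCat$ is dense if and only if its closure under retracts contains $\Theta_n$.
\end{theorem}

Barwick and Schommer-Pries \cite{BSP} prove that the homotopy theory of $(\infty,n)$-categories is unique. Theorem \ref{D} adds that among its presentations by full subcategories Rezk's \cite{Rezk} is the minimal one. The sufficiency of the condition is formal and is used by Campion \cite{Campion} to prove that the Gray cubes are dense. Our contribution is its necessity.

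As a last application we characterize the localizations of $(\infty,n)$-categories that are stable under base change (Theorem \ref{loc}). For $n=1$ a sufficient condition of this kind is Hinich's Key Lemma \cite[1.3.6]{Hinich}.

The proofs rest on three known facts. The boundary of a shape is a sphere \cite{Berger}, every functor to a globe is exponential \cite{BSP}, and acyclic maps are epimorphisms of spaces (see \cite{Raptis}). The last fact turns descending into a property, which can then be verified one cell at a time without regard to coherence.

\section{Notation and terminology}

The term $\infty$-category means $(\infty,1)$-category, and $n$-category means small $(\infty,n)$-category. A map of spaces is an \emph{embedding} if it is the inclusion of a union of components. A functor is \emph{faithful} if it induces embeddings on mapping spaces. Following \cite{Heine}, it is an \emph{inclusion} if it also induces an embedding on maximal subspaces.

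Inclusions are the monomorphisms of $\infty$-categories, so they are stable under composition, retracts and limits. An object or morphism lies in the image of a limit of inclusions exactly if each of its components lies in the corresponding image. The same holds for embeddings. If $F$ is an acyclic space, its suspension is contractible. Hence $F\to *$ is an epimorphism, and the diagonal $\mC\to\Fun(F,\mC)$ is an inclusion for every $\infty$-category $\mC$.

We use the following notation.
\begin{itemize}
\item $\Theta=\Theta_n$ is the category of shapes. The shape $[k](\theta_1,\dots,\theta_k)$ has objects $0,\dots,k$, and its morphism object from $a$ to $b\ge a$ is $\theta_{a+1}\times\dots\times\theta_b$. Shapes correspond to finite planar rooted trees of height at most $n$, and $d(\theta)$ is the number of edges of the tree.
\item $\Sigma A$ is the category with objects $0,1$ and morphism object $A$ from $0$ to $1$. Thus $C_k=\Sigma^k[0]$, and the whiskerings are the shapes $\Sigma^j[2](C_r,C_0)$ and $\Sigma^j[2](C_0,C_r)$.
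\item $\mP$ is the $\infty$-category of presheaves of spaces on $\Theta$, whose objects we call \emph{cellular spaces}. A \emph{cell} of $K\in\mP$ is a map from a globe to $K$.
\item $|K|$ is the colimit of the presheaf $K$. For an $n$-category this is its classifying space.
\item $Y_K=Y\times_XK$ for maps $Y\to X\leftarrow K$, and $\Map_X$ denotes spaces of maps over $X$.
\end{itemize}

We recall four facts.

\medskip
\textbf{(F1)} \cite{Rezk}, \cite{Ara}. A shape $\theta$ is a strict $n$-category, freely generated by a globular set. The union of the generating cells is the \emph{spine} $\Sp\,\theta\subset\theta$. The full subcategory $\nCat\subset\mP$ consists of the objects that are local for the spine inclusions and for the completeness maps, whose targets are globes. For $n=\infty$ this is our definition of $\nCat$. We write $L:\mP\to\nCat$ for the localization and call the maps it inverts \emph{categorical equivalences}. Constant presheaves are local, so $|LK|\simeq|K|$. A functor of $n$-categories is an equivalence if it is one on all spaces of cells. For $j<n$ the functor $\Sigma^j$ from $\infty$-categories to $\nCat$ preserves weakly contractible colimits.

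\medskip
\textbf{(F2)} \cite[\S2]{Berger}. Every map of shapes is uniquely a split epimorphism, called a \emph{degeneracy}, followed by a monomorphism, called a \emph{face}. A shape has finitely many faces, and its proper faces have smaller $d$. Every degeneracy is a composite of \emph{elementary} ones, which delete a single leaf of the tree. An elementary degeneracy collapses one generating cell, so it is a pushout in $\nCat$ of some $C_{j+1}\to C_j$.

Let $\partial\theta\subset\theta$ be the union of the proper faces. It consists of the maps $\varphi\to\theta$ that are not degeneracies. It is built by successively attaching the proper faces $\psi$ along $\partial\psi$, and so lies in the closure under colimits of the shapes $\psi$ with $d(\psi)<d(\theta)$. For $Y\to\theta$ we abbreviate $Y_{\partial\theta}$ to $Y_\partial$.

\medskip
\textbf{(F3)} \cite[\S2]{Berger}. The space $|\partial\theta|$ is a sphere of dimension $d(\theta)-1$, empty for $d(\theta)=0$. Berger shows that the geometric realization of $(\theta,\partial\theta)$ is a ball of dimension $d(\theta)$ with its boundary. On subobjects of shapes this realization models $|-|$, since both make shapes contractible and turn the above attachments into homotopy pushouts.

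\medskip
\textbf{(F4)} A functor of $n$-categories is \emph{exponential} if base change along it preserves colimits. These functors are stable under composition, base change and retracts over the target. Every functor to a globe is exponential.

For finite $n$ the last statement is the axiom on correspondences of \cite{BSP}, which is verified there for $\Theta_n$-spaces. It is equivalent to the following: if $U\to V$ is a spine inclusion or completeness map over $C_k$ and $\varphi$ is a shape over $C_k$, then $U\times_{C_k}\varphi\to V\times_{C_k}\varphi$ is a categorical equivalence. In this form it passes to $n=\infty$. Indeed, each instance comes from some $\Theta_m$. Left Kan extension from $\Theta_m$ preserves categorical equivalences, and it preserves pullbacks because it is restriction along the truncation $\Theta_\infty\to\Theta_m$.

\section{Parametrized $n$-categories over cellular spaces}

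We encode a diagram over $X$ by its colimit in $\mP$. For this we need parametrized $n$-categories over bases that are not $n$-categories.

\begin{definition}
For $K\in\mP$ let $\Par(K)\subset\mP_{/K}$ be the full subcategory of those $Z\to K$ such that $Z_\theta$ is an $n$-category for every map $\theta\to K$ from a shape. A map $q:Y\to K$ induces a base change functor $q^*:\Par(K)\to\Par(Y)$.
\end{definition}

\begin{lemma}\label{par}
The functor $\Par$ sends colimits in $\mP$ to limits, and $\Par(X)=\nCat_{/X}$ for every $n$-category $X$.
\end{lemma}

\begin{proof}
The functor $K\mapsto\mP_{/K}$ sends colimits to limits \cite[Theorem 6.1.3.9]{HTT}, and a map from a shape to a colimit factors through one of the terms. This gives the first claim. Let $Z\in\Par(X)$. The localizing maps of (F1) have shapes as targets, so $Z\to X$ is right orthogonal to them. As $X$ is local, so is $Z$. The reverse inclusion holds because $\nCat$ is closed under pullbacks.
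\end{proof}

Thus, if $(X_i)$ is a diagram in $\nCat_{/X}$ and $q:Y\to X$ is its colimit in $\mP_{/X}$, the functor $R$ of the introduction is $q^*$. Moreover $|Y_\theta|\simeq\colim_i|X_i\times_X\theta|$.

\begin{definition}
A map $Y\to K$ of cellular spaces is \emph{locally acyclic} if $|Y_\theta|$ is acyclic for every map $\theta\to K$ from a shape.
\end{definition}

Locally acyclic maps are stable under base change. Writing $K$ as a colimit of shapes, we see that they induce homology equivalences $|Y|\to|K|$.

\begin{lemma}\label{nec}
Let $X$ be an $n$-category and $q:Y\to X$ a map such that $q^*$ is faithful. Then $q$ is locally acyclic.
\end{lemma}

\begin{proof}
Let $T$ be a space and $\theta\to X$ a map from a shape. On maps from $\theta$ to $T\times X$ the functor $q^*$ induces the diagonal $T\to\Map(|Y_\theta|,T)$. This is an embedding, and hence an equivalence on loop spaces. Taking for $T$ the Eilenberg--MacLane spaces, we find that $|Y_\theta|$ has the cohomology of a point with all constant coefficients.
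\end{proof}

\begin{proposition}\label{deg}
Every degeneracy $q:\theta'\to\theta$ is exponential and locally acyclic, and $q^*$ is an inclusion.
\end{proposition}

\begin{proof}
We first show that an elementary degeneracy onto $\theta=[k](\theta_1,\dots,\theta_k)$ is a retract over $\theta$ of a base change of some $C_{j+1}\to C_j$. We use induction on the height of the deleted leaf. If the height is one, then for some $i$ the shape $\theta'$ is the full subcategory of $\theta\times[1]$ on the objects $(a,0)$ with $a\le i$ and $(a,1)$ with $a\ge i$. A retraction over $\theta$ replaces the second coordinate by $0$ for $a<i$ and by $1$ for $a>i$. If the height is larger, then $q$ is the base change of $\Sigma\theta_i'\to\Sigma\theta_i$ along the projection $\theta\to\Sigma\theta_i$, for an elementary degeneracy $\theta_i'\to\theta_i$. Since $\Sigma$ preserves pullbacks, the claim follows.

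By (F4) all degeneracies are now exponential. By Lemma \ref{nec} and the stability properties of inclusions, it remains to prove that $q^*$ is an inclusion when $q$ is the base change of $C_{j+1}\to C_j$ along a functor $X\to C_j$.

For $A\in\nCat_{/X}$ put $A[m]=A\times_{C_j}\Sigma^j[m]$, so that $q^*A=A[1]$. Consider the simplicial space
$$H(A,B)_m=\Map_{X[m]}(A[m],B[m])\simeq\Map_X(A[m],B).$$
It is a complete Segal space, because $A\times_{C_j}\Sigma^j(-)$ preserves weakly contractible colimits. Its degeneracy map $H(A,B)_0\to H(A,B)_1$ is the map induced by $q^*$. Hence $q^*$ is faithful, and its image consists of the invertible morphisms of the $\infty$-category $H(A,B)$.

Let $\alpha:q^*A\to q^*B$ be an equivalence with inverse $\beta$. View them as morphisms $\alpha:f\to g$ in $H(A,B)$ and $\beta:f'\to g'$ in $H(B,A)$. Then $f,g$ are equivalences with inverses $f',g'$. Composition defines a functor $H(B,A)\times H(A,B)\to H(A,A)$ that sends $(\beta,\alpha)$ to an identity. This identity factors both as $(\beta g)\circ(f'\alpha)$ and as $(g'\alpha)\circ(\beta f)$. So $f'\alpha$ has a left inverse and $g'\alpha$ has a right inverse. Composition with $f'$ and with $g'$ are equivalences $H(A,B)\to H(A,A)$, so $\alpha$ is invertible in $H(A,B)$. Thus $\alpha\simeq q^*f$, and $q^*$ is an inclusion.
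\end{proof}

Next we show that, away from the boundary, every cellular space over a shape is a colimit of degeneracies.

\begin{construction}\label{int}
Let $\mD_\theta\subset\Theta_{/\theta}$ be the full subcategory of degeneracies. For $Y\to\theta$ let $\mI(Y)\subset\Theta_{/Y}$ be the preimage of $\mD_\theta$, and put
$$\ov Y=\colim_{(\theta'\to Y)\in\mI(Y)}\theta'\ \in\mP_{/Y}.$$
We write $\Gamma(Y)$ for the classifying space of $\mI(Y)$. If $Y\to K$ is given and $\sigma:\theta\to K$ is a map from a shape, we abbreviate $\Gamma(Y_\theta)$ to $\Gamma(\sigma)$.
\end{construction}

\begin{lemma}\label{po}
For every $Y\to\theta$ the following square is a pushout in $\mP$:
$$\xymatrix{\ov Y_\partial\ar[r]\ar[d]&\ov Y\ar[d]\\ Y_\partial\ar[r]&Y.}$$
\end{lemma}

\begin{proof}
We view the corners as presheaves on $\Theta_{/\theta}$. At an object outside $\mD_\theta$ both horizontal maps are equivalences. At an object of $\mD_\theta$ the left corners are empty. There the right vertical map is an equivalence, since $\ov Y$ is the left Kan extension of the restriction of $Y$ to the full subcategory $\mD_\theta$.
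\end{proof}

\begin{lemma}\label{hom}
A map $Y\to K$ is locally acyclic if and only if all spaces $\Gamma(\sigma)$ are acyclic. If $Y\to\theta$ is locally acyclic, then $\ov Y\to\theta$ is locally acyclic and has a section.
\end{lemma}

\begin{proof}
Let $Y\to\theta$ be any map. The degeneracies $\theta'\to\theta$ indexed by $\mI(Y)$ induce a map $\ov Y\to\Gamma(Y)\times\theta$. By Proposition \ref{deg} it induces a homology equivalence after every base change over $\theta$. Lemma \ref{po} and (F3) give
$$H_*(|Y|,|Y_\partial|)\cong H_*\bigl(\Gamma(Y)\times(|\theta|,|\partial\theta|)\bigr)\cong H_{*-d(\theta)}(\Gamma(Y)).$$
So $\Gamma(Y)$ is acyclic if and only if $H_*(|Y|,|Y_\partial|)\to H_*(|\theta|,|\partial\theta|)$ is an isomorphism. This holds when $Y\to\theta$ is locally acyclic.

Conversely, let $Y\to K$ be a map for which all $\Gamma(\sigma)$ are acyclic. By induction on $d(\theta)$ the map $|Y_{\partial\theta}|\to|\partial\theta|$ is a homology equivalence, and then so is $|Y_\theta|\to|\theta|$.

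Finally, if $\Gamma(Y)$ is acyclic, the map $\ov Y\to\Gamma(Y)\times\theta$ shows that $\ov Y\to\theta$ is locally acyclic. It has a section because $\mI(Y)$ is not empty and degeneracies have sections.
\end{proof}

\begin{definition}
A map $T\to\theta$ is \emph{flat} if $T_{\Sp\,\varphi}\to T_\varphi$ is a categorical equivalence for every map of shapes $\varphi\to\theta$.
\end{definition}

\begin{lemma}\label{flat}
Let $Y,Z\in\mP_{/\theta}$ and let $\theta'\to\theta$ be a degeneracy. Then $\ov Z$, $\theta'\times_\theta\ov Z$ and $\ov Y\times_\theta\ov Z$ are flat over $\theta$.
\end{lemma}

\begin{proof}
The spine of $\varphi$ is the colimit in $\mP$ of a diagram of globes whose colimit in $\nCat$ is $\varphi$. So exponential functors are flat. Flat maps are closed under colimits in $\mP_{/\theta}$. The three objects are colimits of degeneracies and of fiber products of two degeneracies, and these are exponential by Proposition \ref{deg}.
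\end{proof}

\begin{example}\label{susp}
Let $T$ be a space and $C_k$ a globe. As a presheaf on $\Theta_{/C_k}$, the $n$-category $\Sigma^kT$ is constant with value $T$ on $\mD_{C_k}$ and is contractible elsewhere. This follows by induction on $k$, since a functor $[l](\varphi_1,\dots,\varphi_l)\to\Sigma A$ that hits both objects amounts to an index $i$ and a functor $\varphi_i\to A$. Consequently
$$\Sigma^kT\simeq(T\times C_k)\amalg_{T\times\partial C_k}\partial C_k\qquad\text{and}\qquad\Map_{C_k}(Y,\Sigma^kT)\simeq\Map(\Gamma(Y),T)$$
for all $Y\to C_k$. The second formula holds because $\Sigma^kT$ is right Kan extended from $\mD_{C_k}$.
\end{example}

\section{A local-global principle for descent}

Throughout this section $q:Y\to K$ is a locally acyclic map of cellular spaces. We show in turn that descending is a property, that for morphisms it is detected on globes, and that for objects it is detected on basic shapes.

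\begin{proposition}\label{incl}
The functor $q^*:\Par(K)\to\Par(Y)$ is an inclusion.
\end{proposition}

\begin{proof}
The class of those $K$ for which the claim holds for all locally acyclic maps to $K$ is closed under colimits, by Lemma \ref{par}. So we may assume that $K=\theta$ is a shape and, by induction on $d(\theta)$, that $\partial\theta$ lies in this class. By Lemma \ref{po} the functor $q^*$ is obtained by forming the pullbacks of the rows of
\begin{equation}\label{rows}
\vcenter{\xymatrix{\Par(\theta)\ar[r]\ar[d]&\Par(\partial\theta)\ar[d]&\Par(\partial\theta)\ar[l]_{=}\ar[d]\\
\Par(\ov Y)\ar[r]&\Par(\ov Y_\partial)&\Par(Y_\partial).\ar[l]}}
\end{equation}
The middle and right vertical functors are inclusions by induction and Lemma \ref{hom}. The left one is the composite
$$\Par(\theta)\to\Fun(\Gamma(Y),\Par(\theta))\to\lim_{\theta'\in\mI(Y)}\Par(\theta').$$
The first functor is an inclusion since $\Gamma(Y)$ is acyclic. The second is a limit of inclusions by Proposition \ref{deg}.
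\end{proof}

For morphisms we will need arbitrary cellular spaces as sources.

\begin{proposition}\label{mor}
Let $A\in\mP_{/K}$ and $B\in\Par(K)$. Then
$$\Map_K(A,B)\to\Map_K(q^*A,B)\simeq\Map_Y(q^*A,q^*B)$$
is an embedding. A map $u:q^*A\to B$ descends to $A$ if and only if for every cell $C\to A$ its restriction $q^*C\to B$ descends to $C$.
\end{proposition}

\begin{proof}
Writing $A$ as a colimit of shapes and changing the base, we may assume that $A=K=\theta$ is a shape. The first claim then follows from Proposition \ref{incl}.

Let $u:Y\to B$ descend over all cells of $\theta$. We use induction on $d(\theta)$. For a globe there is nothing to show. Otherwise $\Sp\,\theta\subset\partial\theta$. By induction $u$ descends over all proper faces, hence over $\partial\theta$, hence over $\Sp\,\theta$. As $B$ is an $n$-category, the descended map $\Sp\,\theta\to B$ extends to a section $v:\theta\to B$. The maps $u$ and $vq$ agree on $\ov Y_{\Sp\,\theta}$, so they agree on $\ov Y$ by Lemma \ref{flat}. By Lemma \ref{po} we have
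$$\Map_\theta(Y,B)\simeq\Map_\theta(\ov Y,B)\times_{\Map_\theta(\ov Y_\partial,B)}\Map_\theta(Y_\partial,B).$$
The three terms contain $\Map_\theta(\theta,B)$, $\Map_\theta(\partial\theta,B)$ and $\Map_\theta(\partial\theta,B)$ as subspaces, and the components of $u$ lie in these. So $u$ descends.
\end{proof}

\begin{lemma}\label{gen}
Let $S$ be a set of cells of a shape $\theta$ that contains the generating cells and is stable under precomposition with maps of globes. Suppose that for every map $\varphi\to\theta$ from a whiskering that sends the generating cells into $S$, all cells of $\varphi$ are sent into $S$. Then $S$ contains all cells of $\theta$.
\end{lemma}

\begin{proof}
It is enough to show that $x\circ_jy\in S$ whenever $x,y\in S$ are $m$-cells that are composable along dimension $j<m$. If $j=m-1$, this composite is a whiskering. Otherwise the interchange law gives, in diagrammatic order,
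$$x\circ_jy=(x\circ_js_{j+1}y)\circ_{j+1}(t_{j+1}x\circ_jy),$$
where $s_{j+1}$ and $t_{j+1}$ denote the $(j+1)$-dimensional source and target. Both brackets are whiskerings, so the claim follows by descending induction on $j$.
\end{proof}

\begin{proposition}\label{obj}
An object $Z\in\Par(Y)$ descends to $K$ if and only if $Z_\varphi\in\Par(Y_\varphi)$ descends to $\varphi$ for every map $\varphi\to K$ from a basic shape.
\end{proposition}

\begin{proof}
The condition is clearly necessary. For the converse, Lemma \ref{par} and Proposition \ref{incl} let us assume that $K=\theta$ is a shape. By induction on $d(\theta)$ we may assume that $\theta$ is not basic and that $Z$ descends over $\partial\theta$. In view of diagram (\ref{rows}) it suffices to show that the base change of $Z$ to $\ov Y$ descends. We change notation accordingly: from now on $q$ denotes the map $\ov Y\to\theta$, and $Z\in\Par(\ov Y)$.

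Deleting leaves from the tree of a basic shape leaves a basic shape. Therefore every map from a basic shape to $\theta$ factors through $\partial\theta$.

\emph{Step 1: the candidate.} By Lemma \ref{hom} the map $q$ is locally acyclic and has a section $s$. Put $W=s^*Z\in\nCat_{/\theta}$. Since $Z$ descends over $\partial\theta$, there is an equivalence
$$e:q^*W_\partial\simeq Z_\partial.$$
After composing $e$ with the base change of $(s^*e)^{-1}$, we have $s^*e\simeq\id$. Our aim is to extend $e$ to a map $q^*W\to Z$. Let $g:G\to W$ denote the map $\ov W\to W$ of Construction \ref{int}. Lemma \ref{po} gives
\begin{equation}\label{glue}
q^*W\simeq q^*G\amalg_{q^*G_\partial}q^*W_\partial.
\end{equation}

\emph{Step 2: a map on $q^*G$.} The restriction map
$$\Map_{\ov Y}(q^*G,Z)\to\Map_{\ov Y}(q^*G_{\Sp\,\theta},Z)$$
is the limit over $\theta'\in\mI(Y)$ of the maps
$$\Map_{\theta'}(\theta'\times_\theta G,\ \theta'\times_{\ov Y}Z)\to\Map_{\theta'}(\theta'\times_\theta G_{\Sp\,\theta},\ \theta'\times_{\ov Y}Z).$$
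These are equivalences by Lemma \ref{flat}, since $\theta'\times_{\ov Y}Z$ is an $n$-category. Hence there is a map $h:q^*G\to Z$ over $\ov Y$ that agrees with $e\circ q^*g$ over $\Sp\,\theta$. The maps $s^*h$ and $g$ from $G$ to $W$ agree over $\Sp\,\theta$. As $G$ is flat, $s^*h\simeq g$.

\emph{Step 3: the map $u=e^{-1}h_\partial:q^*G_\partial\to q^*W_\partial$ descends.} Let $S$ be the set of cells of $\theta$ over which $u$ descends. By Proposition \ref{mor} we must show that $S$ contains all cells. It is stable under maps of globes, and it contains the generating cells by the choice of $h$.

Let $\varphi\to\theta$ be a map from a whiskering whose generating cells are sent into $S$. It factors through $\partial\theta$. By Proposition \ref{mor} the map $u$ descends over $\Sp\,\varphi$ to a map $G_{\Sp\,\varphi}\to W_\varphi$. Since $G$ is flat and $W_\varphi$ is an $n$-category, this extends to a map $G_\varphi\to W_\varphi$ over $\varphi$. The extension and $u$ give two maps $(q^*G)_\varphi\to W_\varphi$ over $\varphi$ that agree over $\Sp\,\varphi$. They agree because $q^*G=\ov Y\times_\theta\ov W$ is flat. So $u$ descends over $\varphi$, and Lemma \ref{gen} applies.

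\emph{Step 4: gluing.} By Step 3 we have $u\simeq q^*v$ for some $v$, and then $v\simeq s^*u\simeq(s^*h)_\partial\simeq g_\partial$. Thus $h_\partial\simeq e\circ q^*g_\partial$. By (\ref{glue}) the maps $h$ and $e$ glue to a morphism $q^*W\to Z$ of $\Par(\ov Y)$ that is an equivalence over $\ov Y_\partial$. All cells of $\ov Y$ lie in $\ov Y_\partial$. So after base change to any shape this morphism is a functor of $n$-categories that induces equivalences on spaces of cells. By (F1) it is an equivalence.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be an $n$-category and $q:Y\to X$ any map of cellular spaces, for instance the colimit in $\mP_{/X}$ of a diagram in $\nCat_{/X}$. The following are equivalent:
\begin{enumerate}
\item $q^*:\nCat_{/X}\to\Par(Y)$ is faithful.
\item $q^*$ is an inclusion.
\item $q$ is locally acyclic.
\end{enumerate}
In this case an object of $\Par(Y)$ descends if and only if it descends over every functor from a basic shape to $X$. A morphism $q^*A\to q^*B$ descends if and only if it descends over every cell of $X$.
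\end{theorem}

\begin{proof}
Combine Lemma \ref{nec} with Propositions \ref{incl}, \ref{mor} and \ref{obj}.
\end{proof}

\section{Universal and van Kampen colimits}

In this section $(X_i)$ is a small diagram in $\nCat_{/X}$, and $q:Y\to X$ is its colimit in $\mP_{/X}$. For $A,B\in\nCat_{/X}$ the space of maps $RA\to RB$ is $\Map_X(\colim_iX_i\times_XA,B)$, with the colimit formed in $\nCat$. So $R$ is fully faithful exactly if every base change of the diagram is a colimit diagram, which is the usual meaning of universality.

\begin{corollary}\label{vk}
\leavevmode
\begin{enumerate}
\item $X$ is a universal colimit of $(X_i)$ if and only if $q$ is locally acyclic and $\colim_iX_i\times_XC\to C$ is an equivalence in $\nCat$ for every cell $C\to X$.
\item $X$ is a van Kampen colimit of $(X_i)$ if and only if $q$ is locally acyclic and $\varphi$ is a van Kampen colimit of $(X_i\times_X\varphi)$ for every functor $\varphi\to X$ from a basic shape.
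\end{enumerate}
\end{corollary}

\begin{proof}
The functor $R$ of the diagram $(X_i\times_X\varphi)$ arises from that of $(X_i)$ by passing to slices over $\varphi$. Together with Lemma \ref{nec} this gives necessity. The conditions in (1) are sufficient by Proposition \ref{mor}, and those in (2) by Theorem \ref{main}.
\end{proof}

A functor is \emph{conservative} if it is right orthogonal to the maps $C_{j+1}\to C_j$ for $j<n$, that is, if it reflects invertibility of cells. By (F2) it is then right orthogonal to all degeneracies.

\begin{theorem}\label{cons}
Suppose that all $X_i\to X$ are conservative. Then $\Gamma(\sigma)\simeq\colim_i\Map_X(\theta,X_i)$ for every $\sigma:\theta\to X$. The functor $R$ is
\begin{enumerate}
\item faithful if and only if all $\Gamma(\sigma)$ are acyclic,
\item fully faithful if and only if in addition $\Gamma(\sigma)$ is contractible when $\theta$ is a globe,
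\item an equivalence if and only if in addition $\Gamma(\sigma)$ is contractible when $\theta$ is basic.
\end{enumerate}
\end{theorem}

\begin{proof}
The fiber of $Y$ over $\sigma$ is $\colim_i\Map_X(\theta,X_i)$. It does not change when $\sigma$ is composed with a degeneracy. So $Y_\theta$ is constant on the category $\mD_\theta$, which has a final object. This identifies $\Gamma(\sigma)$ and shows that $\ov{Y_\theta}\simeq\Gamma(\sigma)\times\theta$. Now (1) follows from Lemma \ref{hom} and Theorem \ref{main}.

Faces of globes are globes, and faces of basic shapes are basic. So under the conditions of (2), respectively (3), the map $Y_\theta\to\theta$ is an equivalence for globes, respectively for basic shapes. Sufficiency follows from Corollary \ref{vk}.

For necessity, let $\sigma:\theta\to X$ be a map from a globe in case (2), or from a basic shape in case (3), such that $T=\Gamma(\sigma)$ is not contractible. Choose it with $d(\theta)$ minimal. Then $Y_{\partial\theta}\simeq\partial\theta$, and Lemma \ref{po} gives
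\begin{equation}\label{tens}
Y_\theta\simeq(T\times\theta)\amalg_{T\times\partial\theta}\partial\theta.
\end{equation}
If $\theta=C_k$, this is the $n$-category $\Sigma^kT\not\simeq C_k$. So $R$ is not fully faithful.

Now let $\theta$ be a whiskering, say $\Sigma^j[2](C_r,C_0)$. The other case is symmetric. Let $c:C_m\to\theta$ be the total composite, where $m=j+r+1=d(\theta)-1$, and let $\Lambda$ be the union of the other proper faces. No other proper face contains $c$, so $\partial\theta=\Lambda\amalg_{\partial C_m}C_m$. A point $t\in T$ gives a section $C_m\to\Sigma^mT$, and we form the pushout
$$Z_t=\theta\amalg_{C_m}\Sigma^mT\in\mP_{/\theta}.$$
Its restriction $W=\Lambda\amalg_{\partial C_m}\Sigma^mT$ to $\partial\theta$ does not depend on $t$.

We claim that $Z_t$ is an $n$-category. Suppose that a map of shapes $\varphi\to\theta$ sends a generating cell onto $c$. Then it factors through $c$. For $j=0$ this holds because two consecutive objects of $\varphi$ go to $0$ and $2$, and $c$ is the full subcategory on these. For $j>0$ it follows by induction from the description of functors to a suspension in Example \ref{susp}. So for any $\varphi\to\theta$ there are two cases. Either it factors through $c$, over which $Z_t$ is the $n$-category $\Sigma^mT$. Or it does not and $\Sp\,\varphi$ lands in $\Lambda$, in which case both $\varphi$ and $\Sp\,\varphi$ have a contractible space of lifts to $Z_t$. This gives the Segal condition. Completeness holds because every cell of $\theta$ factors through $c$ or $\Lambda$.

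Let $\Phi$ be the fiber of $\Par(\theta)\to\Par(\partial\theta)$ over $W$. We have constructed a map $T\to\Phi$, $t\mapsto Z_t$. For any object of $\Phi$ the unique lift of $\Sp\,\theta\subset\Lambda$ extends uniquely to $\theta$, and the restriction of this extension to $c$ is a point of $T$. For $Z_t$ this point is $t$. So $T$ is a retract of the maximal subspace of $\Phi$, and $T\to\Phi$ is not equivalent to a constant functor. By (\ref{tens}) the functor $\Par(\theta)\to\Par(Y_\theta)$ induces the diagonal $\Phi\to\Fun(T,\Phi)$ on fibers over $W$. Hence it is not an equivalence, and neither is $R$.
\end{proof}

\begin{example}\label{sharp}
Let $\theta$ be a shape and $T$ a space. Consider the presheaf on the poset of faces of $\theta$ with value $T$ at $\theta$ and contractible values elsewhere. Its $\infty$-category of elements indexes a diagram of faces of $\theta$, and faces are conservative. Here $\Gamma(\sigma)$ is the value of the presheaf at the image of $\sigma$.

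Take $T$ acyclic and not contractible. If $\theta$ is a globe, $R$ is an inclusion that is not full. If $\theta$ is a whiskering, we get a universal colimit that is not van Kampen, although it is van Kampen over every proper face. For all other shapes, for instance for $[3]$, we get a van Kampen colimit that is not preserved by the embedding $\nCat\subset\mP$.
\end{example}

\section{Universal localizations}

Theorem \ref{main} is already of interest for a diagram with a single term.

\begin{definition}
A functor $q:Y\to X$ of $n$-categories is a \emph{localization} if for every $n$-category $B$ the map $\Map(X,B)\to\Map(Y,B)$ is an embedding whose image consists of the functors that invert all cells inverted by $q$. It is a \emph{universal localization} if all of its base changes are localizations.
\end{definition}

\begin{theorem}\label{loc}
A functor $q:Y\to X$ is a universal localization if and only if the space $\Gamma(\sigma)$ is contractible for every cell $\sigma$ of $X$ and acyclic for every functor $\sigma$ from a shape to $X$.
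\end{theorem}

\begin{proof}
Assume the condition. It is stable under base change, so it suffices to show that $q$ is a localization. By Lemma \ref{hom} the map $q$ is locally acyclic. Proposition \ref{mor}, applied to $B\times X\to X$, shows that $\Map(X,B)\to\Map(Y,B)$ is an embedding.

Let $u:Y\to B$ invert the cells inverted by $q$. We show by induction on $k$ that $u$ descends over every cell $\sigma:C_k\to X$. By induction it descends over $\partial C_k$. For $\theta'\in\mI(Y_{C_k})$ the degeneracy $\theta'\to C_k$ successively collapses cells that $q$ inverts, so $u|\theta'$ descends. Hence the restriction of $u$ to $\ov{Y_{C_k}}$ lies in the subspace $\Map(\Gamma(\sigma),\Map(C_k,B))\simeq\Map(C_k,B)$. As in the proof of Proposition \ref{mor}, Lemma \ref{po} shows that $u$ descends over $C_k$. By Proposition \ref{mor} it descends to $X$.

Conversely, let $q$ be a universal localization. For every space $T$ and every $\theta\to X$ the map $T\to\Map(|Y_\theta|,T)$ is an embedding. As in Lemma \ref{nec} it follows that $q$ is locally acyclic, so all $\Gamma(\sigma)$ are acyclic. Let $\sigma:C_k\to X$ be a cell. The functor $\Sigma^kT\to C_k$ is conservative, so every functor $Y_{C_k}\to\Sigma^kT$ over $C_k$ descends. By Example \ref{susp} every map $\Gamma(\sigma)\to T$ is homotopic to a constant one. Taking the identity of $\Gamma(\sigma)$ shows that this space is contractible.
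\end{proof}

\section{Shapes as local objects}

Finally we turn to covers. The \v Cech diagram of a small family $\{X_a\to X\}$ consists of the fiber products $X_{a_0}\times_X\dots\times_XX_{a_m}$. The family satisfies \emph{effective descent} if $X$ is a van Kampen colimit of this diagram.

\begin{theorem}\label{cover}
For a small family $\{X_a\to X\}$ in $\nCat$ the following are equivalent:
\begin{enumerate}
\item The family satisfies effective descent.
\item The functor $R$ of its \v Cech diagram is faithful.
\item Every functor from a shape to $X$ lifts to some $X_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
The colimit of the \v Cech diagram in $\mP$ is the subobject $Y\subset X$ of those $\theta\to X$ that lift to some $X_a$. Under (3) we have $Y=X$, which gives (1), and (1) implies (2). If (3) fails, choose $\theta\to X$ outside $Y$ with $d(\theta)$ minimal. Then $Y_\theta=\partial\theta$, and $|\partial\theta|$ is not acyclic by (F3). So (2) fails by Lemma \ref{nec}.
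\end{proof}

We call such families \emph{covers}. The proper faces of a shape $\theta$ do not form a cover, although every functor $\varphi\to\theta$ with $d(\varphi)<d(\theta)$ lifts to one of them. So no finite set of shapes detects covers.

\begin{remark}
Consider a class of functors that is defined by a condition on base changes to shapes and contains the projections $T\times X\to X$ for all spaces $T$. For $n=1$ examples are the Kan, left, right, (co)cartesian, locally (co)cartesian and exponential fibrations. The corresponding full subcategories of the slices satisfy descent along covers. Conversely, a family along all of whose base changes they satisfy descent is a cover: after base change to $\theta$, the proof of Lemma \ref{nec} only uses the objects $T\times\theta$. So all of these classes single out the same covers.
\end{remark}

\begin{corollary}
An $n$-category is a shape if and only if each of its covers has a member that admits a section.
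\end{corollary}

\begin{proof}
For a shape apply condition (3) of Theorem \ref{cover} to the identity. Conversely, every $n$-category is covered by shapes, so one with the stated property is a retract of a shape. By the factorization in (F2) idempotents split in $\Theta$.
\end{proof}

A functor $F:\mA\to\nCat$ from a small $\infty$-category is \emph{dense} if the nerve $N_F:X\mapsto\Map(F(-),X)$ embeds $\nCat$ fully faithfully into presheaves on $\mA$. Every presentation of $\nCat$ as a localization of an $\infty$-category of presheaves arises in this way.

\begin{theorem}\label{dense}
If $F:\mA\to\nCat$ is dense, then every shape is a retract of some $F(a)$. If $F$ is fully faithful, the converse holds.
\end{theorem}

\begin{proof}
Suppose that $F$ is dense and that $\theta$ is not a retract of any $F(a)$. Choose a small full subcategory $\mK\subset\nCat$ containing $\Theta$ and the values of $F$. Let $\mU\subset\mK_{/\theta}$ be the sieve of functors $Z\to\theta$ that have no section. A presheaf on $\mK$ is the colimit of the representables over it. So for $W\in\mK$ the space $\colim_{Z\in\mU}\Map(W,Z)$ is the space of functors $W\to\theta$ that have no section.

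Letting $W$ run through the shapes, we find that the colimit of $\mU\to\mP$ is $\partial\theta$. So the colimit of $\mU\to\nCat$ is $L\partial\theta$. Letting $W$ run through the values of $F$, we find $\colim_{Z\in\mU}N_FZ\simeq N_F\theta$. Since $N_F$ is fully faithful, the colimit of $\mU\to\nCat$ is also $\theta$. Hence $|\partial\theta|\simeq|L\partial\theta|\simeq|\theta|$ is contractible, which contradicts (F3).

Conversely, let $\mA$ be a full subcategory whose closure $\mA'$ under retracts contains $\Theta$. The identity of $\nCat$ is left Kan extended from $\Theta$, and therefore from $\mA'$ by \cite[Proposition 4.3.2.8]{HTT}. So $\mA'$ is dense. Restriction identifies presheaves on $\mA'$ with presheaves on $\mA$, so $\mA$ is dense as well.
\end{proof}

\end{document}
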